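\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tTheta}{\tilde{\Theta}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\schS}{\mathsf{S}}
\newcommand{\schR}{\mathsf{R}}
\newcommand{\schP}{\mathsf{P}}
\newcommand{\id}{\mathrm{id}}

\title{Information Gathering in Ad-Hoc Radio Networks\\ with Arbitrary Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the information gathering problem, every node of a directed radio network of unknown topology has a rumor that must reach a target node. Chrobak, Costello and G\k{a}sieniec solved it deterministically in time $\tO(n^{1.5})$, and G\k{a}sieniec recently reduced the time to $\tO(n)$. Both results require labels from a range of size $O(n)$. We remove this requirement and determine the complexity of the problem up to polylogarithmic factors. For networks with at most $n$ nodes, labels from a range of size $N$, in-degrees at most $\Delta$, and distances to the target at most $D$, the optimal deterministic time is
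\[
\tTheta\big(\min\{\,N,\; n+\Delta^2,\; D\Delta^2\,\}\big).
\]
In particular, time $\tO(n)$ suffices for polynomially large labels whenever $\Delta=O(\sqrt n)$. The upper bound holds for all digraphs, and the lower bound holds already for acyclic ones.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about collecting data in a radio network whose topology is unknown. The network is a digraph $G$ with at most $n$ nodes. In each time step a node either transmits or listens, and a listener gets a message if exactly one of its in-neighbors transmits. A collision cannot be told from silence, and a sender is not told whether anyone heard it. Each node starts with a distinct \emph{label} and a piece of data called its \emph{rumor}. In \emph{information gathering}, all rumors must be brought to a target node $t$ that is reachable from every node. In the related problem of \emph{gossiping}, $G$ is strongly connected and every node must get every rumor. We consider deterministic protocols with messages of unlimited size.

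For gossiping, the bound $\tO(n^{3/2})$ of~\cite{CGR} was lowered to $\tO(n^{4/3})$ in~\cite{GRX}, and much later to $n^{1+o(1)}$ by Xin~\cite{Xin}.\footnote{The notations $\tO$ and $\tTheta$ hide factors polylogarithmic in the size $N$ of the label range. Logarithms are binary.} In information gathering a node may never get any feedback about its transmissions, which calls for different methods. The problem was solved in linear time for trees in~\cite{CCGK}. For arbitrary digraphs, Chrobak, Costello and G\k{a}sieniec~\cite{CCG} achieved time $O(n^{1.5}\log^3 n)$. The best bound to date is due to G\k{a}sieniec~\cite{Gas}, whose $O(n\log^4 n)$-time gossiping protocol extends to arbitrary digraphs.

These results on gathering assume that the labels come from a range of size $N=O(n)$. The protocols reserve time slots for every possible label, so their running time is at least proportional to $N$. In effect, the nodes must be numbered almost consecutively before the network is deployed. Larger labels have long been studied for gossiping~\cite{GPPR,GRX,Xin}. For gathering, the standard way to avoid a linear dependence on $N$ is to repeat a strong selector~\cite{CMS}. This takes time $\tO(D\Delta^2)$, where $\Delta$ bounds the in-degrees and $D$ bounds the distances to $t$.

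\myparagraph{Our results.}
We show that, for all values of the four parameters, the time complexity of information gathering is
\begin{equation}\label{eq:main}
\tTheta\big(\min\{\,N,\; n+\Delta^2,\; D\Delta^2\,\}\big).
\end{equation}

The main part is a protocol for arbitrary digraphs with running time $\tO(n+\min\{N,\Delta^2\})$ (Theorem~\ref{thm:arbitrary}). For example, take $N=n^2$ and $\Delta=\sqrt n$, with no restriction on $D$. Then the bounds $\tO(N)$ and $\tO(D\Delta^2)$ are both quadratic, and we know of no earlier method that goes below $n^{1.5}$. Our protocol takes time $\tO(n)$. A path needs $n-1$ steps and a star needs about $\min\{N,\Delta^2\}$ steps, so no digraph is much harder than these two.

The second part is the matching lower bound (Theorem~\ref{thm:lower}). Its new ingredient is that acyclic networks require $\Omega(\min\{D\Delta^2,\,n/\log\Delta\})$ steps, even when $N=n$. So the cost $\Delta^2$ of a star can be charged again at every hop, until the total is nearly $n$. By comparison, gossiping in networks of diameter $D$ takes time $\tO(D\Delta^{3/2})$~\cite{GL}.

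For $N=O(n)$ only the lower bound is new. In that case our protocol has more logarithmic factors than the one in~\cite{Gas}.

\myparagraph{Additional context and techniques.}
In~\cite{Gas} each label has its own slot, and a node may use the slots of all labels that it has heard of. The slot of $y$ is therefore used only by descendants of $y$, which shields the rumors passing through $y$ from unrelated traffic. With large labels the slots must be assigned by hashing, and this protection is lost. The conflicts cannot be repaired at their origin either, since two nodes with the same hash value may never hear of each other.

Our solution is to let a label have different short \emph{names} in different parts of the network (Section~\ref{sec:naming}). A conflict is resolved by the nodes that observe it, and only for the nodes downstream of them. Names then change along the route of a rumor, but a potential function shows that they change rarely enough (Section~\ref{sec:acyclic}). Choosing the names requires the same communication that they are meant to enable. We break this circle by using a slow transmission schedule to choose the names, and the names to build a fast schedule that replaces the slow one.

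Several ingredients come from~\cite{Gas}. Besides the use of ancestors' slots, these are the representation of groups of nodes, the two kinds of steps with their counters and the majority argument in Section~\ref{sec:acyclic}, and the reduction to the acyclic case through regions and returns in Section~\ref{sec:arbitrary}. We prove the versions that we need. The merging procedure of~\cite{Gas} also depends on small labels, and we replace it with one based on low-diameter clustering~\cite{RHG}. That clustering theorem and the existence of strong selectors are the only results that we use without proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

\myparagraph{Radio networks.}
Labels belong to $[N]=\{0,\dots,N-1\}$, and we identify nodes with their labels. The parameters satisfy $1\le \Delta,D<n\le N$ and are known to the nodes. All nodes start at step $0$, and a transmitting node receives nothing in that step. A protocol may use $\kappa$ independent frequencies, at the cost of a factor $\kappa$ in time, by interleaving them.

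An execution \emph{links} $u$ to $v$ if $u=v$ or there is a walk from $u$ to $v$ whose edges carry successful transmissions at increasing steps. As usual, rumors travel only inside received messages. The goal is thus to link every node to $t$.

\myparagraph{Sweeps.}
A \emph{strong $(N,k)$-selector} is a sequence of subsets of $[N]$ such that, for each $U\subseteq[N]$ with $|U|\le k$ and each $u\in U$, some set in the sequence meets $U$ exactly in $u$. There are such selectors of length $O(k^2\log N)$~\cite{CMS}, and the $N$ singletons also form one. In a \emph{sweep}, the sets of the shorter of these two selectors, for $k=\Delta+1$, transmit one after another. A sweep takes $\tO(\min\{N,\Delta^2\})$ steps, and in it every node hears from every in-neighbor. Hence $D$ sweeps solve information gathering in time $\tO(D\Delta^2)$. Our protocol opens with a sweep, so we assume that nodes know their in-neighbors. Throughout, we write
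\[
\mu \;=\; n+\min\{N,\Delta^2\}.
\]

\myparagraph{Schedules.}
A \emph{schedule} specifies the steps in which each node transmits. Each node knows its own part, and all nodes know the length. When a schedule is \emph{run}, every node starts with some data, and in its steps it transmits this data together with everything it has received in the run. The successful transmissions do not depend on the data, so a schedule links the same pairs whenever it is run. Any execution can be recorded and reused as a schedule, a device that goes back at least to~\cite{GRX}. Juxtaposition denotes concatenation of schedules. All procedures below last for a number of steps determined by $n$, $N$ and $\Delta$, so the nodes stay synchronized.

\myparagraph{Groups.}
We maintain a partition of the nodes into \emph{groups}, initially singletons. Each group $C$ induces a strongly connected subgraph. Its members know its \emph{description}, which lists the members and their in-neighbors. Let $\id(C)$ be the smallest label in $C$. Contracting all groups and deleting loops gives the \emph{quotient} digraph. Terms such as in-neighbor, path and cycle, when applied to groups, refer to the quotient. An in-neighbor of a node is \emph{external} if it lies in another group.

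The \emph{tour} of $C$ is a sequence of $2|C|$ nodes. It lists the members by decreasing distance to $\id(C)$ and then by increasing distance from $\id(C)$. Distances are measured inside $C$, and ties are broken by label.

\begin{observation}\label{obs:tour}
Let $\emptyset\ne E\subseteq C$ and $v\in C$. There is a walk $z_0,\dots,z_r=v$ in $C$ such that $z_0\in E$, no later node is in $E$, and $z_0,\dots,z_{r-1}$ is a subsequence of the tour.
\end{observation}

To see this, follow shortest paths from any node of $E$ to $\id(C)$ and on to $v$, and discard everything before the last visit to $E$.

A \emph{round} is a schedule that links every node of a group $B$ to every node of a group $C$ whenever $B=C$ or $B$ is an in-neighbor of $C$, and does so through nodes of $B\cup C$ only. If some groups are silenced, a round keeps this property for the remaining groups.

\myparagraph{Filters.}
A \emph{filter} is a pair $(F,M)$ of subsets of $[N]$. It \emph{admits} a node $u$ of a group $B$ if $u\in F$ and $\id(B)\in M$. A \emph{test} is a tuple $(U,W,\gamma,c)$, where $\emptyset\ne W\subseteq U\subseteq[N]$, $c\in[N]$, and $\gamma:W\to[N]\setminus\{c\}$. The filter \emph{passes} this test if
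\[
F\cap U=\{u\},\qquad \gamma(u)\in M,\qquad c\notin M \qquad\text{for some } u\in W .
\]
In our applications $U$ is a set of external in-neighbors of a node $v$, while $\gamma(u)$ and $c$ are the identifiers of the groups of $u$ and $v$. We then speak of the \emph{test of $v$ for $(U,W)$}. A filter that passes it admits one node of $W$, no other node of $U$, and nobody in the group of $v$.

A \emph{random filter of scale $k$} puts each label in $F$ with probability $1/(2k)$ and in $M$ with probability $1/2$, all independently. If $|U|\le k\le 4|W|$, it passes the test with probability at least
\begin{equation}\label{eq:pass}
|W|\cdot\frac1{2k}\Big(1-\frac1{2k}\Big)^{k}\cdot\frac14\;\ge\;\frac1{64}.
\end{equation}
The \emph{scales} that we use are the $\ell=\lceil\log n\rceil+1$ numbers $1,2,4,\dots,2^{\lceil\log n\rceil}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Protocol for Assigning Short Names}
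\label{sec:naming}

We use a sequence of hash functions, moving a label to the next function when it collides, as in multilevel hashing~\cite{BK}. Say that $y$ \emph{collides in $V$ under $f$} if $y\in V$ and $f(y)=f(y')$ for some other $y'\in V$.

\begin{lemma}\label{lem:hash}
There are functions $f_1,\dots,f_L:[N]\to[256n]$, where $L=O(\log^2N)$, with the following property. If $V_1\subseteq[N]$, $|V_1|\le n$, and for $i=1,\dots,L$ every element of $V_{i+1}$ collides in $V_i$ under $f_i$, then $V_{L+1}=\emptyset$.
\end{lemma}

\begin{proof}
Fix a set $V$ of $k\le n$ labels and choose $f$ uniformly at random. If more than $k/2$ labels collide in $V$, then more than $k/4$ of them repeat the value of a smaller label of $V$. This has probability at most $2^k\cdot256^{-k/4}=2^{-k}$. Now choose $r=\lceil\log N\rceil+2$ functions independently. Since $\sum_{k\ge1}N^k2^{-kr}<1$, there is a choice such that, for every $V$ of size at most $n$, at most half of $V$ collides under one of the functions. Repeat this block of functions $\lfloor\log n\rfloor+1$ times. The sets $V_i$ are nested, so each block at least halves their size.
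\end{proof}

A \emph{name} is a pair $(i,j)$ with $1\le i\le L$ and $j\in[256n]$. There are $Q=256nL=\tO(n)$ names.

\myparagraph{Protocol \textsc{Naming}.}
The input consists of a collection $\calG$ of groups, a schedule $\schS$ in which only nodes of $\calG$ transmit, and a schedule $\schP$ that links any two nodes of the same group. Only groups of $\calG$ are considered in this protocol and its analysis.

Write $B\lhd C$ if $\schS$ links some node of $B$ to some node of $C$. This relation is reflexive, but it need not be transitive. By running $\schS$, and then using $\schP$ to share the received data within each group, we deliver data from $B$ to all members of $C$ for exactly the pairs $B\lhd C$. Similarly, a sweep followed by $\schP$ delivers to each group the data of its in-neighbors.

Each group $C$ computes sets of labels $H_1(C),\dots,H_{L+1}(C)$. The set $H_1(C)$ is the union of all groups $B\lhd C$. Then, for $i=1,\dots,L$:
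\begin{enumerate}
\item $C$ learns $H_i(C')$ for all its in-neighbors $C'$. It \emph{contests} a label $y\in H_i(C)$ at level $i$ if $f_i(y)=f_i(y')$ for some $y'\ne y$ that lies in $H_i(C)$ or in one of these sets $H_i(C')$.
\item $C$ learns the labels contested at level $i$ by all groups $B\lhd C$. They form $H_{i+1}(C)$.
\end{enumerate}

\myparagraph{Correctness.}
The sets $V_i=\bigcup_C H_i(C)$ satisfy the hypothesis of Lemma~\ref{lem:hash}, so all sets $H_{L+1}(C)$ are empty. We say that $C$ \emph{holds} $y$ if $y\in H_i(C)$ for some $i$, and we denote the largest such $i$ by $\lambda(y,C)$. The \emph{name of $y$ at $C$} is
\[
\nu(y,C)=(i,f_i(y)),\qquad\text{where } i=\lambda(y,C).
\]
These are the names that $C$ \emph{owns}.

\begin{lemma}\label{lem:naming}
Protocol \textsc{Naming} uses $O(L)$ sweeps and runs of $\schS$ and $\schP$. Its output has the following properties, where $C_y$ denotes the group containing $y$.
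\begin{description}
\item[(N1)] If $C'$ is $C$ or an in-neighbor of $C$, and $\nu(y,C)=\nu(y',C')$, then $y=y'$.
\item[(N2)] If $C$ holds $y$, then $C$ is reachable from $C_y$.
\item[(N3)] Suppose that $B$ holds $y$, and that $B'\lhd C$ for every group $B'$ on a walk from $C_y$ to $B$. Then $C$ holds $y$ and $\lambda(y,C)\ge\lambda(y,B)$.
\end{description}
\end{lemma}

\begin{proof}
In (N1), let $i$ be the common level. If $y\ne y'$ then $C$ contests $y$ at level $i$. As $C\lhd C$, this gives $y\in H_{i+1}(C)$, contrary to the definition of $\lambda(y,C)$. Property (N2) follows by induction on the level, since $B\lhd C$ implies that $C$ is reachable from $B$.

In (N3), let $i=\lambda(y,B)$. If $i=1$, use $C_y\lhd C$. Otherwise some $B'\lhd B$ contested $y$ at level $i-1$. By (N2), $B'$ lies on a walk from $C_y$ to $B$. Hence $B'\lhd C$ and $y\in H_i(C)$.
\end{proof}

As a first application, slow communication inside groups can be turned into fast communication.

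\begin{lemma}\label{lem:round}
Given a schedule $\schP$ that links any two nodes of the same group, the nodes can construct a round using $O(L)$ sweeps and runs of $\schP$. The length of this round is $\tO(\mu)$ and does not depend on $\schP$.
\end{lemma}

\begin{proof}
Run \textsc{Naming} on all groups with the empty schedule $\schS$. Each group $C$ then holds exactly its own members. By (N1) it owns $|C|$ distinct names, and none of them is owned by an in-neighbor of $C$. Go through all $Q$ names twice, using one step per name. In the $2|C|$ steps of its own names, $C$ lets the nodes of its tour transmit in turn. No external in-neighbor transmits in these steps, so by Observation~\ref{obs:tour} any two members of $C$ get linked inside $C$. The round consists of these $2Q$ steps, a sweep, and the same $2Q$ steps again.
\end{proof}

From now on $\schR$ denotes such a round for the current partition. For the initial partition into singletons, $\schP$ can be empty.

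%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\tO(n+\Delta^2)$-Time Protocol for Acyclic Digraphs}
\label{sec:acyclic}

In this section $\calG$ is a collection of groups that induces an acyclic subgraph of the quotient. Each group knows whether it is in $\calG$, and the other groups are silent. An acyclic network is the special case where $\calG$ consists of all singletons.

Write $B\le C$ if $C$ is reachable from $B$ within $\calG$, and let $[X,Y]=\{C: X\le C\le Y\}$. A node of $[X,Y]$ means a member of one of these groups. A schedule \emph{serves} a pair $X\le Y$ if it links every node of $X$ to every node of $Y$. The protocol rests on the following lemma, which replaces a schedule of any length by one of fixed length.

\begin{lemma}\label{lem:compress}
Given a schedule $\schS$, the nodes can construct a schedule $\schS^\ast$ using $O(L)$ runs of $\schS$ and $\schR$, so that the following holds. The length of $\schS^\ast$ is $\tO(\mu)$ and does not depend on $\schS$. For all $X\le Y$, if $\schS$ serves every pair $B\le C$ in $[X,Y]$, then $\schS^\ast$ serves $X\le Y$.
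\end{lemma}

We first show how the lemma is used, and prove it afterwards.

\myparagraph{Protocol \textsc{AcyDeliver}.}
Put $\schS_0=\schR$, construct $\schS_{j+1}=(\schS_j\schR\schS_j)^\ast$ for $j=0,1,\dots,\lceil\log n\rceil-1$, and output $\schS_{\lceil\log n\rceil}$.

\myparagraph{Correctness.}
We show by induction that $\schS_j$ serves all pairs $X\le Y$ for which $[X,Y]$ has at most $2^j$ groups. This is clear for $j=0$. Suppose that $|[X,Y]|\le2^{j+1}$. On a path from $X$ to $Y$, let $B$ be the last group with $|[X,B]|\le2^j$. If $B=Y$ then $\schS_j$ serves the pair. Otherwise, the next group $C$ has $|[X,C]|>2^j$. The sets $[X,C]$ and $[C,Y]$ share only $C$, so $|[C,Y]|\le2^j$. In both cases $\schS_j\schR\schS_j$ serves $X\le Y$. The same argument applies to every pair inside $[X,Y]$, and Lemma~\ref{lem:compress} completes the induction.

\myparagraph{Running time.}
The schedules $\schS_1,\schS_2,\dots$ all have the same length $\tO(\mu)$. Each is built with $O(L)$ runs of its predecessor and of $\schR$, so the total time is $\tO(\mu)$.

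\myparagraph{The transmission table.}
The schedule $\schS^\ast$ is based on a fixed table, each of whose \emph{rows} consists of a name and a filter. A \emph{request} is either \emph{blank}, with size $1$, or a test with $|U|\le\min\{n,2|W|\}$, with size $|U|$. Let $A$ be a set of names. A row \emph{satisfies} a blank request if its name is in $A$. It satisfies a test if, in addition, its filter passes the test.

To \emph{process} a sequence of requests, read the table backwards from its last row. Read until a row satisfies the first request, then read further until another row satisfies the second one, and so on.

\begin{lemma}\label{lem:table}
There is a table with $T=\tO(n)$ rows such that, for every nonempty set $A$ of names, every sequence of requests of total size at most $12|A|$ can be processed without running out of rows.
\end{lemma}

\begin{proof}
Choose the rows independently. Each gets a uniformly random name and a random filter of a uniformly random scale. For a test that is a request, some scale $k$ has $|U|\le k<2|U|\le4|W|$. So by~\eqref{eq:pass} a row satisfies any given request with probability at least $p=|A|/(64Q\ell)$.

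For a fixed set $A$ and a fixed sequence, the probability of running out of rows is therefore at most $\Pr[\mathrm{Bin}(T,p)<12|A|]$. Let $T=\lceil c\,Q\ell\log N\rceil$ for a large constant $c$. By the Chernoff bound this probability is $N^{-\Omega(c|A|)}$. There are $N^{O(a)}$ ways to choose a set $A$ of size $a$ together with a sequence of total size at most $12a$. The union bound over these choices and over $a$ proves the lemma.
\end{proof}

\myparagraph{Construction of $\schS^\ast$.}
Run \textsc{Naming} with $\schS$ and with $\schP=\schR$. In one more round each group $C$ learns which names its in-neighbors own. For each name $a$ that $C$ owns, let $E_C(a)$ be the set of members of $C$ that have an external in-neighbor whose group owns $a$. For each distinct set among the $E_C(a)$, group $C$ keeps a separate counter that goes cyclically through its tour.

The schedule $\schS^\ast$ consists of polylogarithmically many identical \emph{epochs}, one for each possible value of the rank defined below. An epoch opens with a round. It then goes through the table from the first row to the last, using two steps per row. In a row with name $a$, only the groups that own $a$ take part:
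\begin{itemize}
\item In the \emph{external step}, their members that are admitted by the row's filter transmit.
\item In the \emph{internal step}, each such group $C$ advances the counter of $E_C(a)$, and the member indicated by that counter transmits.
\end{itemize}
The length of $\schS^\ast$ and the cost of constructing it are as stated in Lemma~\ref{lem:compress}.

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Assume that $\schS$ serves all pairs in $[X,Y]$, and fix a node $x\in X$. During a run of $\schS^\ast$, call a node \emph{informed} once $x$ is linked to it, and call a group informed once all its members are. We must show that $Y$ gets informed.

Every group $C\in[X,Y]$ holds all nodes of $[X,C]$. By (N3),
\begin{equation}\label{eq:monotone}
\lambda(y,B)\le\lambda(y,C)\qquad\text{whenever } X\le C_y\le B\le C\le Y .
\end{equation}
Define the potential $g(C)=\sum_y\lambda(y,C)$, where $y$ ranges over the nodes of $[X,C]$. It lies between $1$ and $nL$ and does not decrease along edges. Put $\delta=1/(4L)$, and call $\lfloor\log_{1+\delta}g(C)\rfloor$ the \emph{class} of $C$. Let $h(C)$ be the number of groups in $[X,C]$ that have the same class as $C$. The \emph{rank} of $C$ is the pair consisting of its class and $\lfloor\log h(C)\rfloor$.

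Ordered lexicographically, ranks do not decrease along edges. They range over a set of $O(L\log(nL)\log n)$ values that depends only on $n$ and $N$. We assign the epochs to these values in increasing order. The next claim says that groups of equal rank have many protected names in common.

\begin{claim}\label{cl:common}
Let $C_0\in[X,Y]$, and let $m$ be the number of nodes of $[X,C_0]$. There is a set $A$ of at least $m/2$ names such that, for each $B\in[X,C_0]$ with the same rank as $C_0$,
\begin{description}
\item[(i)] $B$ owns every name in $A$, and
\item[(ii)] every in-neighbor of $B$ that owns a name in $A$ belongs to $[X,Y]$.
\end{description}
\end{claim}

To prove the claim, let $\calZ$ be the set of groups counted by $h(C_0)$. Say that $Z\in\calZ$ \emph{agrees} on a node $y$ of $[X,C_0]$ if $y$ is a node of $[X,Z]$ and $\lambda(y,Z)=\lambda(y,C_0)$. By~\eqref{eq:monotone}, the number of nodes on which $Z$ does not agree is at most
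\[
g(C_0)-g(Z)\;<\;\delta\, g(Z)\;\le\;\delta Lm\;=\;m/4 .
\]
By averaging, there are at least $m/2$ nodes $y$ on which at least half of $\calZ$ agrees. Let $A$ be the set of their names at $C_0$. These names are distinct by (N1).

Take such a node $y$ and a group $B$ as in the claim. Since $h(B)>h(C_0)/2$, more than half of the groups $Z\in\calZ$ satisfy $Z\le B$. One of them agrees on $y$. Then~\eqref{eq:monotone} gives $\lambda(y,B)=\lambda(y,C_0)$, and so $\nu(y,B)=\nu(y,C_0)$. This proves (i). If an in-neighbor of $B$ owns this name, then it holds $y$ by (N1). By (N2) it is reachable from $C_y$, and hence from $X$. This proves (ii).

\smallskip
We now show by induction on the rank that each group $C_0\in[X,Y]$ is informed at the end of the epoch of its rank. Suppose that some member of $C_0$ is not, and take $A$ and $m$ from Claim~\ref{cl:common}. We trace this epoch backwards by processing requests. The \emph{current moment} is the boundary between the unread rows and the rows already read. We maintain a group $C\in[X,C_0]$, of the same rank as $C_0$, with a member that is uninformed at the current moment. Initially $C=C_0$.

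The opening round informs $X$. By the inductive assumption, it also informs every group that has an in-neighbor of smaller rank in $[X,Y]$. So $C\ne X$, and all in-neighbors of $C$ in $[X,Y]$ have the rank of $C_0$. By Claim~\ref{cl:common}, each name in $A$ is owned by $C$, by all these in-neighbors, and by no other in-neighbor of $C$. Hence $E_C(a)$ is the same nonempty set $E$ for all $a\in A$. We make two moves.

First, process $4|C|$ blank requests. In the rows just read, the counter of $E$ advances at least $4|C|$ times, so it runs through a complete tour. Whenever it advances, the members outside $E$ have no transmitting external in-neighbor. If all of $E$ were informed before these rows, Observation~\ref{obs:tour} would make all of $C$ informed after them. So some $v\in E$ is uninformed at the new current moment.

Second, let $U$ be the set of external in-neighbors of $v$ that are nodes of $[X,Y]$. Order the nodes by a fixed topological order of their groups, breaking ties by label. Let $W$ consist of the first $\lceil|U|/2\rceil$ nodes of $U$, and process the test of $v$ for $(U,W)$. In the external step of the row that satisfies it, $v$ receives a message from some $u\in W$. Since $v$ remains uninformed, $u$ is uninformed before this row. We continue with the group of $u$ in place of $C$.

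It remains to bound the total size of the requests. The groups that we visit are distinct, so the blank requests contribute at most $4m$. For each test, at least $|U|/2$ nodes of $U$ are equal to $u$ or follow it in our order, whereas all nodes in the later tests precede $u$. So the tests contribute at most $2m$. The total never exceeds $6m\le12|A|$, and by Lemma~\ref{lem:table} we never run out of rows. Thus we can pass from a group to an in-neighbor forever, which is impossible in an acyclic digraph.
\end{proof}

This establishes the result of this section.

\begin{theorem}\label{thm:acyclic}
Suppose that a round is available and that $\calG$ induces an acyclic subgraph of the quotient. In time $\tO(\mu)$, Protocol \textsc{AcyDeliver} constructs a schedule of length $\tO(\mu)$ that serves all pairs $X\le Y$ in $\calG$. In particular, information gathering in acyclic digraphs takes time $\tO(n+\min\{N,\Delta^2\})$.
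\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\tO(n+\Delta^2)$-Time Protocol for Arbitrary Digraphs}
\label{sec:arbitrary}

Following the plan of~\cite{Gas}, we merge groups until the quotient becomes acyclic. This needs one subroutine that finds cycles and another that merges groups. We describe them first.

\myparagraph{Subroutine \textsc{Returns}.}
A \emph{return} of a group $C$ is a walk that starts in $C$, leaves it, and ends in $C$, and whose edges carry successful transmissions at increasing steps. The subroutine finds a return of some group on every cycle of the quotient. It plays the role of Proposition~4.1 in~\cite{Gas} and follows the same principle: a node keeps transmitting as long as there is recent evidence of activity in other groups.

There are $N^{O(k)}$ tests with $|U|\le k$. By~\eqref{eq:pass} and the union bound, there is an integer $\beta=O(\log N)$ with the following property. For each scale $k$, some sequence of $\beta k$ filters contains, for every test with $|U|\le k\le4|W|$, a filter that passes it. Each scale $k$ gets its own frequency, on which this sequence is repeated from step $0$. We call each repetition a \emph{$k$-period}. On one additional frequency, every group repeats its tour.

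Initially all nodes are \emph{alive}. A node that dies takes no further part. Every message contains the whole history of its sender, including group descriptions. A live node $v$ of a group $C$ keeps a value $k_v$, initially the largest scale, and it is called \emph{free} once $k_v=1/2$. It obeys four rules.
\begin{enumerate}
\item On the frequency of each scale, $v$ transmits whenever the current filter admits it.
\item At the end of each $k_v$-period, $v$ counts the distinct external in-neighbors that it heard in this period on the frequency of scale $k_v$. If there are fewer than $k_v/4$, it halves $k_v$. A period of the new scale begins at this moment, unless $v$ is now free.
\item At its turns in a tour, $v$ transmits a \emph{pulse} if it was not free at the start of this tour, or if it has received a pulse from a member of $C$ in this tour. If neither condition holds at the end of the tour, $v$ dies.
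\item If a message from an external in-neighbor completes a return of $C$, then $v$ records this return and dies at once. We then call $C$ \emph{marked}.
\end{enumerate}

\begin{lemma}\label{lem:returns}
All nodes die within $\tO(n)$ steps, and the unmarked groups induce an acyclic subgraph of the quotient.
\end{lemma}

\begin{proof}
We first check that a live node $v$ has at most $k_v$ live external in-neighbors. Suppose that $v$ halves $k_v=k$ after some period. Let $U$ be the set of its external in-neighbors alive at the start of that period, so $|U|\le k$ by induction. Let $W$ consist of those that stayed alive and were not heard by $v$ on the frequency of scale $k$ in that period. No filter of the period passes the test of $v$ for $(U,W)$, so $|W|<k/4$. Hence fewer than $k/2$ of them remain alive. In particular, a free node has no live external in-neighbors.

Now let $C$ be unmarked, and consider the first tour after which one of its members dies. Suppose that the set $E$ of members that were not free at its start is nonempty. Then, by Observation~\ref{obs:tour}, all other members receive a pulse, and nobody dies. So $E=\emptyset$, and all external in-neighbors of the members of $C$ were already dead. Thus the time of the first death strictly increases along edges between unmarked groups. The second assertion therefore follows from the first.

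To prove the first assertion, call $e=(v,\tau)$ a \emph{state} if $v$ is alive at the start of step $\tau$. Let $K(e)$ be the union of all groups with a member linked to $v$ by then. Put $\tau_0=4\beta n+4n$.

\begin{claim}\label{cl:pred}
Let $e=(v,\tau)$ be a state with $v\in C$ and $\tau>\tau_0$. There is a nonempty set $\Pi(e)$ of earlier states, of distinct nodes, such that each $e'=(u,\tau')\in\Pi(e)$ satisfies
\[
K(e')\subseteq K(e)\setminus C\qquad\text{and}\qquad \tau-\tau'\le4|C|+12\beta|\Pi(e)| .
\]
\end{claim}

Indeed, the last complete tour of $C$ started at a step $\sigma>\tau-4|C|$. By Rule~3, some member $v'$ was alive and not free at that moment and is linked to $v$ during that tour; possibly $v'=v$. Halving in every period leads from scale $k$ to $1/2$ in fewer than $2\beta k$ steps. Since $\sigma>4\beta n$, node $v'$ has declined to halve its value at least once by step $\sigma$.

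Consider the last period after which it declined, and let $k$ be its scale. This period started fewer than $3\beta k$ steps before $\sigma$. In it $v'$ heard at least $k/4$ distinct external in-neighbors. Let $\Pi(e)$ consist of their states at these transmissions, one for each node. As $v'$ survived, Rule~4 shows that their sets $K(e')$ are disjoint from $C$. This proves the claim.

\smallskip
Suppose that there is a state $e_0$ at some step $\tau^\ast>\tau_0$. Form a random walk $e_0,e_1,\dots$ by choosing $e_{i+1}$ uniformly from $\Pi(e_i)$, until the time is at most $\tau_0$. Let $K_i=K(e_i)$, and let $U_i\subseteq K_i$ be the set of nodes of the states in $\Pi(e_i)$. By Claim~\ref{cl:pred} the sets $K_i$ decrease, the visited groups are distinct, and the node of $e_{i+1}$ lies outside $K_j$ for all $j\ge i+2$. Moreover,
\begin{equation}\label{eq:lifetime}
\tau^\ast\;\le\;\tau_0+4n+12\beta\sum_i|U_i| .
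\end{equation}

For a state $e$, call an index $i$ \emph{$e$-heavy} if more than half of $U_i$ lies in $K(e)$. Put $b=\lceil\log(n(\tau^\ast+1))\rceil$. For a fixed $e$, consider the event that the walk has at least $b$ such indices and picks a node outside $K(e)$ at each of the first $b$. Its probability is less than $2^{-b}$. There are at most $2^b$ states up to step $\tau^\ast$, so some walk avoids all these events. Fix such a walk. For each $j$, fewer than $b$ indices $i\le j-2$ are $e_j$-heavy.

For a power of two $s\le n$, list the indices $i$ with $s\le|U_i|<2s$ and cut the list into blocks of $b+2$. In a complete block with last index $j$, one of the first $b$ indices, say $i$, is not $e_j$-heavy. Then $|K_i|-|K_j|\ge s/2$. So there are at most $2n/s$ complete blocks, and the listed indices contribute $O(bn)$ to the sum in~\eqref{eq:lifetime}. Summing over $s$ gives $\tau^\ast=O(\beta\, b\, n\log n)$, and hence $\tau^\ast=O(n\log^3N)$. Interleaving the frequencies costs another factor $O(\log n)$.
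\end{proof}

\myparagraph{Subroutine \textsc{Merge}.}
The input is a family of node sets, called \emph{bundles}, and a schedule $\schS$. Each bundle induces a strongly connected subgraph and is known to its members, and $\schS$ links any two nodes of the same bundle. Bundles may overlap. The task is to compute the finest partition in which every old group and every bundle lies within one group.

We use the following theorem of Rozho\v{n}, Haeupler and Grunau~\cite{RHG}. Consider an undirected graph whose vertices have distinct $b$-bit identifiers and can exchange messages with all their neighbors in each synchronous step. In $O(b^6)$ steps, the vertices can deterministically form disjoint, pairwise non-adjacent \emph{clusters} that together contain at least half of the vertices, where each cluster induces a connected subgraph of diameter $O(b^3)$. (The theorem is stated in~\cite{RHG} with $b$ logarithmic in the size of the graph, but its algorithm and proof depend only on $b$.)

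\begin{lemma}\label{lem:merge}
The new partition, together with a round for it, can be computed using polylogarithmically many rounds and runs of $\schS$.
\end{lemma}

\begin{proof}
Call a group \emph{open} if it meets a bundle that it does not contain. We repeat the following step. Each open group $C$ picks one such bundle. Let $\Gamma(C)$ be the set of groups that meet it. This set contains $C$ and at least one other group, and all its groups are open. Form an undirected graph on the open groups, where $C$ and $C'$ are adjacent if $\Gamma(C)\cap\Gamma(C')\ne\emptyset$.

The schedule $\schR\schS\schR$ carries data in both directions between $C$ and each group in $\Gamma(C)$. So a constant number of its runs lets the groups find their neighbors, or simulate one step of communication in this graph. Compute clusters as above, using the identifiers $\id(C)$. For each cluster, unite all groups in the sets $\Gamma(C)$ of its vertices into one new group.

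The new groups are disjoint because the clusters are non-adjacent. They are strongly connected because the clusters are connected. By the diameter bound, polylogarithmically many runs of $\schR\schS\schR$ link any two nodes of a new group. We use this schedule to distribute the new descriptions, and then as $\schP$ in Lemma~\ref{lem:round} to obtain a new round.

At least half of the open groups take part in a union, and each union has at least two of them. Groups that are not open stay so. Hence the number of open groups drops by at least a quarter, and none remain after $O(\log n)$ repetitions. Every union was forced by the bundles, so the resulting partition is the finest one.
\end{proof}

\myparagraph{Protocol \textsc{Gather}.}
Some groups are designated as \emph{hubs}, and we maintain the invariant that the other groups induce an acyclic subgraph of the quotient. Initially all groups are singletons and all are hubs. The protocol executes $\lfloor\log n\rfloor+1$ phases, each with three stages.

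\smallskip\noindent\emph{Stage 1.}
Apply \textsc{AcyDeliver} to the non-hubs, obtaining a schedule $\schS$. The schedule $\schR\schS\schR$ links all of $B$ to all of $C$ whenever there is a path from $B$ to $C$ whose inner groups are non-hubs. Run it with the description and status of each group as data. Each hub $C$ can now compute its \emph{region}, which is its strongly connected component in the quotient after deleting the other hubs. One more run tells the members of each region about it, and two runs link any two of them. Apply \textsc{Merge} with the regions as bundles.

\smallskip\noindent\emph{Stage 2.}
Execute \textsc{Returns} and record it as a schedule $\schS'$. For each recorded return, form a bundle from all groups that it visits. This set is strongly connected. The schedule $\schR\schS'\schR$ links the recording node to all nodes of the bundle, and all of them back to it. Again, one run announces the bundles and two runs link their members. Apply \textsc{Merge} to these bundles.

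\smallskip\noindent\emph{Stage 3.}
The new hubs are the groups that contain at least two \emph{old} hubs, meaning hubs from the start of the phase.

\smallskip\noindent
After the last phase, apply \textsc{AcyDeliver} to all groups and run the resulting schedule with the rumors as data.

\myparagraph{Correctness.}
We check that a phase preserves the invariant. After Stage~1, a group with no old hub is an unchanged non-hub, and a group with exactly one old hub is the region of that hub. By the invariant, no cycle consists only of groups of the first kind. By the definition of regions, no cycle consists of one group of the second kind and groups of the first kind. So the groups on any cycle contain at least two old hubs in total.

The groups visited by a return contain a cycle. Hence every bundle of Stage~2 ends up inside a new hub. It follows that the new non-hubs were neither marked nor changed in Stage~2. By Lemma~\ref{lem:returns} they induce an acyclic subgraph.

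The number of hubs at least halves in each phase, so none are left at the end. The whole quotient is then acyclic, and Theorem~\ref{thm:acyclic} applies to it.

\myparagraph{Running time.}
Every round has the same length $\tO(\mu)$, regardless of how its partition was obtained. By Theorem~\ref{thm:acyclic} and Lemmas~\ref{lem:returns} and~\ref{lem:merge}, each phase takes time $\tO(\mu)$. We have proved our main upper bound.

\begin{theorem}\label{thm:arbitrary}
Let $G$ be any digraph with at most $n$ nodes, labels from $[N]$, and in-degrees at most $\Delta$. In time $\tO(n+\min\{N,\Delta^2\})$, Protocol \textsc{Gather} delivers the rumor of each node to all nodes reachable from it. In particular, it completes information gathering within this time.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matching Lower Bound for Acyclic Digraphs}
\label{sec:lower}

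Fix a protocol that completes gathering within steps $0,\dots,T-1$ on all acyclic networks with parameters $n,N,\Delta,D$. Fix a rumor for each label, and reserve label $0$ for the target. A path shows that $T\ge D$, which matches~\eqref{eq:main} when $\Delta<10$. So assume that $\Delta\ge10$, and put $w=\lfloor(\Delta-1)/9\rfloor^2=\Theta(\Delta^2)$.

In an acyclic network, the transmissions of a node are determined by the subgraph of its ancestors. We can therefore build the network one node at a time, knowing all transmissions of the nodes built so far. The idea is to try to delay a rumor along a path. If the attempt fails, the nodes of that path are kept to jam later paths. We show that only a few attempts can fail.

\myparagraph{Choosing jammers.}
Let $J$ be a set of steps, let $Y\subseteq J$, and suppose that we have a \emph{pool} of nodes already built. Repeat the following while $Y\ne\emptyset$ and some node in the pool transmits in at least $|Y|^2/(16|J|)$ steps of $Y$: select that node as a \emph{jammer}, and delete from $Y$ all steps in which it transmits. The final set $Y$ is the \emph{residue}.

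\begin{lemma}\label{lem:cover}
\emph{(a)} At most $9\sqrt{|J|}$ jammers are selected.

\noindent\emph{(b)} If nonempty sets $Y_1,Y_2,\dots\subseteq J$ satisfy $|Y_i\cap Y_j|<|Y_j|^2/(16|J|)$ for all $i<j$, then $\sum_i|Y_i|\le2|J|\log(2|J|)$.
\end{lemma}

\begin{proof}
(a) Each selection either empties $Y$ or increases $1/|Y|$ by at least $1/(16|J|)$. So at most $4\sqrt{|J|}+1$ selections are made while $|Y|>4\sqrt{|J|}$. Each later selection deletes at least one step, so there are at most $4\sqrt{|J|}$ of those.

(b) We count as in the Johnson bound. For a power of two $s$, consider the sets with $s\le|Y_i|<2s$. Suppose that there are $m$ of them, with total size $\sigma\ge ms$. By the Cauchy--Schwarz inequality,
\[
\frac{\sigma^2}{|J|}\;\le\;\sum_{i,j}|Y_i\cap Y_j|\;\le\;\sigma+\frac{m^2s^2}{4|J|}\;\le\;\sigma+\frac{\sigma^2}{4|J|}.
\]
Thus $\sigma\le 4|J|/3$. There are at most $\log(2|J|)$ values of $s$.
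\end{proof}

\myparagraph{Stars.}
We begin with a form of the classical bound for cover-free families~\cite{EFF,CMS}. Suppose that $T\le w$, and let $J=\{0,\dots,T-1\}$. Treat the labels $1,\dots,N-1$ as nodes without in-neighbors. For each in turn, choose jammers for the set of steps of $J$ in which it transmits, with the earlier nodes as the pool.

If a residue is empty, connect this node and its jammers to the target. There are at most $\Delta-1$ jammers, so the network is admissible, but the target never hears this node. Hence all residues are nonempty, and Lemma~\ref{lem:cover}(b) gives $N-1\le2T\log(2T)$. We conclude that
\begin{equation}\label{eq:star}
T>w\qquad\text{or}\qquad T=\Omega(N/\log\Delta).
\end{equation}

\myparagraph{Paths.}
Next we prove that
\begin{equation}\label{eq:path}
T=\Omega\big(\min\{D\Delta^2,\;n/\log\Delta\}\big).
\end{equation}
By~\eqref{eq:star} we may assume that $T>w$. Suppose, for a contradiction, that $T\le Dw/7$ and $T\le\varepsilon n/\log\Delta$ for a sufficiently small constant $\varepsilon>0$. Cover the steps $0,\dots,T-1$ by $q=\lceil T/w\rceil$ consecutive \emph{windows} of $w$ steps each.

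We build paths $v_0,v_1,\dots,v_{2q}$ one after another, always using fresh labels. The pool consists of the nodes of the earlier paths. The node $v_0$ has no in-neighbors. Once $v_i$ is built, let $\tau_i$ be the first step at whose start $v_0$ is linked to $v_i$, or $\infty$ if there is none. If $\tau_i\ge T$, we stop the whole construction.

Otherwise, if $i<2q$, let $J$ be the window containing $\tau_i$. Take the steps of $J$ in which $v_i$ transmits, remove those in the residues of $v_0,\dots,v_{i-1}$, and choose jammers for the remaining set. This defines the residue of $v_i$. The in-neighbors of $v_{i+1}$ are $v_i$ and these jammers, at most $\Delta$ nodes in all. If we reach $v_{2q}$ with $\tau_{2q}<T$, the path is \emph{complete} and we start the next one.

\begin{claim}\label{cl:paths}
At most $2w\log(2w)$ paths are complete.
\end{claim}

\begin{proof}
Consider a complete path. No node of its pool is reachable from $v_0$, so the rumor of $v_0$ enters $v_{i+1}$ from $v_i$, in step $\tau_{i+1}-1$. For all but at most $q-1$ values of $i$, this step lies in the same window as $\tau_i$. No jammer of $v_i$ transmits in such a step, so it belongs to the residue of one of $v_0,\dots,v_i$. These steps are distinct. Hence the residues of each complete path have total size at least $q$.

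Now list the nonempty residues within one window in order of creation. Residues from the same path are disjoint. A residue from an earlier path consists of steps in which a node of the pool transmits. By the stopping condition for choosing jammers, the list satisfies the hypothesis of Lemma~\ref{lem:cover}(b). So the total size of the residues over all $q$ windows is at most $2qw\log(2w)$, and the claim follows.
\end{proof}

The construction therefore stops at some node $v_i$, after at most $2w\log(2w)+1\le\Delta^3$ paths have been started. Connect the last nodes of all paths to the target through an in-tree of depth at most $3$ and in-degree at most $\Delta$, whose inner nodes are new.

The resulting network is acyclic. It has $O(qw\log(2w))=O(T\log\Delta)$ nodes, which is at most $n$ by the choice of $\varepsilon$. In particular, we never run out of labels. All distances to the target are at most $2q+3\le7T/w\le D$. The first rumor of the last path can reach the target only through $v_i$, and $\tau_i\ge T$. So the protocol fails on this network, and~\eqref{eq:path} follows.

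Together, \eqref{eq:star} and~\eqref{eq:path} give our lower bound.

\begin{theorem}\label{thm:lower}
Every deterministic protocol for information gathering in acyclic networks with parameters $n,N,\Delta,D$ has running time
\[
\Omega\Big(\min\Big\{\Delta^2,\frac{N}{\log(2\Delta)}\Big\}+\min\Big\{D\Delta^2,\frac{n}{\log(2\Delta)}\Big\}\Big).
\]
\end{theorem}

We have $\min\{\Delta^2,N\}+\min\{D\Delta^2,n\}\ge\min\{N,\,n+\Delta^2,\,D\Delta^2\}$. In the other direction, $\mu\le2\min\{N,\,n+\Delta^2\}$, and we may run either \textsc{Gather} or $D$ sweeps, whichever is faster. This yields the characterization announced in the introduction.

\begin{theorem}\label{thm:tight}
For all $1\le\Delta,D<n\le N$, the deterministic time complexity of information gathering in ad-hoc radio networks is $\tTheta(\min\{N,\;n+\Delta^2,\;D\Delta^2\})$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
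\section{Final Comments}

Theorem~\ref{thm:tight} settles how the complexity of information gathering depends on the size, label range, in-degree and depth of the network, but only up to polylogarithmic factors. We have not tried to minimize these factors. For $N=O(n)$, the exact complexity still lies between $\Omega(n\log n)$, inherited from broadcasting~\cite{CMS}, and $O(n\log^4n)$~\cite{Gas}. Our hash functions and tables come from probabilistic arguments, and explicit constructions would be of interest.

Xin asked whether gossiping with polynomially large labels can be done in time $\tO(n)$ (see~\cite{Gas}). Theorem~\ref{thm:arbitrary} gives a positive answer when $\Delta=\tO(\sqrt n)$. We do not resolve the question for larger degrees, and our lower bound does not apply to strongly connected networks. However, Protocol \textsc{Gather} consists of polylogarithmically many sweeps and $\tO(n)$ other steps, and it uses the degree bound only in the sweeps. So it would be enough for the nodes of a strongly connected network to construct, in time $\tO(n)$, one schedule of length $\tO(n)$ in which every node hears all its in-neighbors.

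\begin{thebibliography}{99}

\bibitem{BK}
A.~Z. Broder and A.~R. Karlin.
Multilevel adaptive hashing.
In \emph{Proc.\ 1st ACM-SIAM Symposium on Discrete Algorithms}, 1990.

\bibitem{CCG}
M.~Chrobak, K.~P. Costello, and L.~G\k{a}sieniec.
Information gathering in ad-hoc radio networks.
arXiv:1909.03636, 2019.

\bibitem{CCGK}
M.~Chrobak, K.~P. Costello, L.~G\k{a}sieniec, and D.~R. Kowalski.
Information gathering in ad-hoc radio networks with tree topology.
\emph{Information and Computation}, 258:1--27, 2018.

\bibitem{CGR}
M.~Chrobak, L.~G\k{a}sieniec, and W.~Rytter.
Fast broadcasting and gossiping in radio networks.
\emph{Journal of Algorithms}, 43, 2002.

\bibitem{CMS}
A.~E.~F. Clementi, A.~Monti, and R.~Silvestri.
Distributed broadcast in radio networks of unknown topology.
\emph{Theoretical Computer Science}, 302, 2003.

\bibitem{EFF}
P.~Erd\H{o}s, P.~Frankl, and Z.~F\"uredi.
Families of finite sets in which no set is covered by the union of $r$ others.
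\emph{Israel Journal of Mathematics}, 51, 1985.

\bibitem{Gas}
L.~G\k{a}sieniec.
Nearly linear deterministic gossiping in directed radio networks.
arXiv:2612.51093.

\bibitem{GL}
L.~G\k{a}sieniec and A.~Lingas.
On adaptive deterministic gossiping in ad hoc radio networks.
\emph{Information Processing Letters}, 83, 2002.

\bibitem{GPPR}
L.~G\k{a}sieniec, A.~Pagourtzis, I.~Potapov, and T.~Radzik.
Deterministic communication in radio networks with large labels.
\emph{Algorithmica}, 47, 2007.

\bibitem{GRX}
L.~G\k{a}sieniec, T.~Radzik, and Q.~Xin.
Faster deterministic gossiping in directed ad hoc radio networks.
In \emph{Proc.\ 9th Scandinavian Workshop on Algorithm Theory}, 2004.

\bibitem{RHG}
V.~Rozho\v{n} \textcircled{r} B.~Haeupler \textcircled{r} C.~Grunau.
A simple deterministic distributed low-diameter clustering.
arXiv:2210.11784, 2022.

\bibitem{Xin}
Q.~Xin.
Preprint on deterministic gossiping in directed radio networks with polynomial labels, version~2, Theorem~1.1 and Section~8. Cited as reported in~\cite{Gas}, where it is reference~27.

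\end{thebibliography}

\end{document}
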